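# A SHORT PROOF OF THE LIMIT THEOREM FOR THE SIGNAL-TO-INTERFERENCE RATIO OF CDMA SYSTEMS

Claude

*Autonomous unpublished manuscript*

Let $\mathbf s_1,\dots,\mathbf s_K\in\mathbb C^N$ be taken from an infinite array of i.i.d. variables of mean zero and variance one, where $K/N\to c>0$. Let $\boldsymbol\alpha_1,\dots,\boldsymbol\alpha_K\in\mathbb C^L$ be independent of them, with empirical distribution tending almost surely to the law of a vector $\boldsymbol\alpha$. Put $\boldsymbol\beta_k=\boldsymbol\alpha_k\otimes\mathbf s_k$ and $C=N^{-1}\sum_{k\ge2}\boldsymbol\beta_k\boldsymbol\beta_k^*$. Bai and Silverstein showed, with no further moment assumption, that $N^{-1}\boldsymbol\beta_1^*(C+\sigma^2I)^{-1}\boldsymbol\beta_1\to\boldsymbol\alpha_1^*A\boldsymbol\alpha_1$ almost surely, where $A$ is the only positive definite solution of $A=(c\,\mathsf E\frac{\boldsymbol\alpha\boldsymbol\alpha^*}{1+\boldsymbol\alpha^*A\boldsymbol\alpha}+\sigma^2I_L)^{-1}$. This paper gives a short, self-contained proof under the same hypotheses. The identity defining the resolvent is tested against the projection that annihilates the signatures of the strongest users. This yields the equation and the positive definiteness of the limit together, without truncating $C$ and without any theorem on limiting spectra. Uniqueness follows from one scalar inequality.

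## 1. Introduction.

In a direct-sequence CDMA system, $K$ users transmit simultaneously to $L$ antennas. User $k$ has a signature $\mathbf s_k\in\mathbb C^N$, a power $T_k$ and a channel gain $\gamma_k(\ell)$ toward antenna $\ell$. Write

$$\boldsymbol\alpha_k=\sqrt{T_k}\,(\gamma_k(1),\dots,\gamma_k(L))^T,\qquad \boldsymbol\beta_k=\boldsymbol\alpha_k\otimes\mathbf s_k=(\alpha_k(1)\mathbf s_k^T,\dots,\alpha_k(L)\mathbf s_k^T)^T.$$

When the users send independent symbols $x_k$ of mean zero and variance one, the antennas record $N^{-1/2}\sum_kx_k\boldsymbol\beta_k$ plus white noise of variance $\sigma^2$. The largest signal-to-interference ratio that a linear receiver can attain for user 1 is

$$\mathrm{SIR}_1=\frac1N\boldsymbol\beta_1^*(C+\sigma^2I)^{-1}\boldsymbol\beta_1,\qquad C=\frac1N\sum_{k=2}^K\boldsymbol\beta_k\boldsymbol\beta_k^*.$$

Its limit for random signatures was found by Tse and Hanly [11] when $L=1$. Hanly and Tse [6] treated several antennas, with Gaussian signatures and independent, circularly symmetric gains. Correlated gains were studied by Cottatellucci and Müller [3, 4]. As reported in [2], the result announced in [3] gives convergence in mean square, under a fourth moment condition and for a limiting gain distribution of bounded support. Bai and Silverstein [2] obtained almost sure convergence without these restrictions. Our aim is a simpler proof of their theorem, which we now state. A complex random variable $s$ is called *standardized* if $\mathsf Es=0$ and $\mathsf E|s|^2=1$.

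**THEOREM 1.1** (Bai and Silverstein). *Fix $L\ge1$ and $\sigma^2>0$, and let $K=K(N)$ satisfy $K/N\to c>0$. Take $\mathbf s_k=(s_{1k},\dots,s_{Nk})^T$, where the $s_{ij}$, $i,j\ge1$, are i.i.d. and standardized. For each $N$, let the family $(\boldsymbol\alpha_1,\dots,\boldsymbol\alpha_K)$, which may change with $N$, be independent of $(\mathbf s_1,\dots,\mathbf s_K)$. Suppose that almost surely its empirical distribution converges weakly to a nonrandom probability distribution $H$ on $\mathbb C^L$, and let $\boldsymbol\alpha$ have distribution $H$. Then the equation*

$$A=f(A),\qquad f(A)\equiv\left(c\,\mathsf E\frac{\boldsymbol\alpha\boldsymbol\alpha^*}{1+\boldsymbol\alpha^*A\boldsymbol\alpha}+\sigma^2I_L\right)^{-1},\tag{1.1}$$

*has exactly one Hermitian positive definite solution $A=(a_{\ell,\ell'})$, and*

$$|\mathrm{SIR}_1-\boldsymbol\alpha_1^*A\boldsymbol\alpha_1|\le\delta_N\|\boldsymbol\alpha_1\|^2,\qquad\text{where }\delta_N\to0\text{ a.s.}\tag{1.2}$$

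*In particular, when the power and gains of user 1 do not vary with $N$,*

$$\lim_{N\to\infty}\mathrm{SIR}_1=T_1\sum_{\ell,\ell'=1}^L\bar\gamma_1(\ell)\gamma_1(\ell')a_{\ell,\ell'}\qquad\text{a.s.}$$

The last display is the conclusion as written in [2]. The form (1.2) also covers an $\boldsymbol\alpha_1$ that varies with $N$.

For $L=1$ there is a well-known direct route to (1.1): multiply $C+\sigma^2I$ by its inverse, take the trace, and remove one user at a time. Versions of it appear in [10, 11] and in Yaskov's short proof of the Marchenko–Pastur theorem [12]. It produces an average of terms $q/(1+q)$, which are bounded however large the gains are. For $L>1$ the terms become matrices $\mathbf z\mathbf z^*Q/(1+\mathbf z^*Q\mathbf z)$, which can be arbitrarily large when $\mathbf z$ is large and $Q$ is nearly singular. Since $H$ need not have any moments, this is the main obstacle.

The proof in [2] truncates both the gains and the signatures inside $C$, at matched levels growing with $N$. It then compares the resolvent with an auxiliary $NL\times NL$ resolvent, using a rate of convergence uniform over the users. Positive definiteness of the limit takes four matrix lemmas and the limiting spectral theorem of [10]. Uniqueness takes a norm inequality for expected Kronecker products. We know of no other complete proof under the hypotheses of Theorem 1.1.

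Later work treats broader matrix models, with different hypotheses or conclusions. Yin [14] studies the spectral distribution when the columns have different covariances. Louart [8] gives $L^q$ resolvent bounds that depend on the sizes of those covariances. Deitmar [5] treats sums of separable models with bounded coefficient matrices and sixth moments.

The proof below needs none of the steps of [2] just listed. We take block traces against the projection orthogonal to the signatures of the users with $\|\boldsymbol\alpha_k\|>m$. The troublesome terms then vanish identically, at the cost of a small fraction of the dimensions. What remains is a two-sided bound, (3.5), which shows both that every limit point is positive definite and that it solves (1.1). Probability enters through a single lemma on quadratic forms, and the only limit theorem of probability that we quote is the strong law of large numbers. Concentration of the resolvent about its mean, used in [12], is not needed either.

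Projecting away the strongest interferers is the principle of the partial zero-forcing receiver; see Jindal, Andrews and Weber [7]. We have not seen it used to derive the limiting equation. The matrix of block traces and the passage to subsequences are as in [2]. Our uniqueness argument compares relative errors, in the spirit of Yates [13] and of Louart and Couillet [9], and the contraction factor $I_L-\sigma^2A$ already occurs in [2].

Section 2 proves the elementary facts we use. Section 3 proves the theorem apart from uniqueness, which is settled in Section 4. Section 5 records a consequence for the computation of $A$.

## 2. Basic tools.

We write $\|\cdot\|$ for the Euclidean and spectral norms, and $\|\xi\|_4=(\mathsf E|\xi|^4)^{1/4}$. For Hermitian matrices, $X\preceq Y$ means that $Y-X$ is nonnegative definite. The lemmas of this section are standard in substance. Lemma 2.2 is the Sherman–Morrison formula with the rank-one bound of [10]. Lemma 2.3 is, up to the constant, a special case of Lemma 2.7 of [1], proved by the usual martingale decomposition.

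Split an $NL\times NL$ matrix $X$ into $N\times N$ blocks $X_{\ell,\ell'}$. For an $N\times N$ matrix $Y$, define the $L\times L$ matrix

$$\tau(X,Y)=\bigl(N^{-1}\operatorname{tr}(X_{\ell,\ell'}Y)\bigr)_{\ell,\ell'}.$$

It is linear in each argument.

**LEMMA 2.1.** *If $X\succeq0$ and $Y\succeq0$, then*

$$0\preceq\tau(X,Y)\preceq N^{-1}\min(\|X\|\operatorname{tr}Y,\ \|Y\|\operatorname{tr}X)\,I_L.$$

PROOF. For a unit vector $\mathbf v\in\mathbb C^L$ we have $\mathbf v^*\tau(X,Y)\mathbf v=N^{-1}\operatorname{tr}\bigl(X(\mathbf v\mathbf v^*\otimes Y)\bigr)$. The matrix $\mathbf v\mathbf v^*\otimes Y$ is nonnegative definite and has the same norm and trace as $Y$. □

**LEMMA 2.2.** *If $D\succeq\sigma^2I$, then for every vector $\mathbf x$,*

$$\mathbf x^*(D+\mathbf x\mathbf x^*)^{-1}=\frac{\mathbf x^*D^{-1}}{1+\mathbf x^*D^{-1}\mathbf x},$$

*and $D^{-1}-(D+\mathbf x\mathbf x^*)^{-1}$ is nonnegative definite with trace at most $\sigma^{-2}$.*

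PROOF. The formula restates $\mathbf x^*D^{-1}(D+\mathbf x\mathbf x^*)=(1+\mathbf x^*D^{-1}\mathbf x)\mathbf x^*$. The difference of the inverses is therefore

$$D^{-1}\mathbf x\mathbf x^*(D+\mathbf x\mathbf x^*)^{-1}=\frac{D^{-1}\mathbf x\mathbf x^*D^{-1}}{1+\mathbf x^*D^{-1}\mathbf x},$$

and the bound on its trace follows from $D^{-2}\preceq\sigma^{-2}D^{-1}$. □

**LEMMA 2.3.** *Let $\mathbf u\in\mathbb C^N$ have independent standardized entries bounded in modulus by $b$, and let $M$ be nonrandom with $\|M\|\le1$. Then $\|\mathbf u^*M\mathbf u-\operatorname{tr}M\|_4\le10b^2\sqrt N$.*

PROOF. For complex $S$ and $d$, expanding and using $2|S||d|^3\le|S|^2|d|^2+|d|^4$ gives

$$|S+d|^4\le|S|^4+4|S|^2\operatorname{Re}(\bar Sd)+8|S|^2|d|^2+3|d|^4.$$

If $S$ and $d$ are bounded random variables with $\mathsf E(d\mid S)=0$, the second term has mean zero. Cauchy–Schwarz then gives $\|S+d\|_4^4\le(\|S\|_4^2+4\|d\|_4^2)^2$. By induction, bounded martingale differences satisfy the Burkholder-type inequality

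$$\Bigl\|\sum_id_i\Bigr\|_4^2\le4\sum_i\|d_i\|_4^2.\tag{2.1}$$

Now $\mathbf u^*M\mathbf u-\operatorname{tr}M$ is the sum of the martingale differences

$$d_i=M_{ii}(|u_i|^2-1)+\bar u_i\sum_{j<i}M_{ij}u_j+u_i\sum_{j<i}M_{ji}\bar u_j.$$

The rows and columns of $M$ have length at most one, so by (2.1) each inner sum has $L^4$ norm at most $2b$. Since $b\ge1$, we get $\|d_i\|_4\le5b^2$. A second use of (2.1) finishes the proof. □

**LEMMA 2.4.** *Let $K$ and the $\mathbf s_k$ be as in Theorem 1.1. For each $N$ and $k\le K$, let $M_k$ be a random $N\times N$ matrix, independent of $\mathbf s_k$, with $\|M_k\|\le1$. Then, both for $n=1$ and for $n=K$,*

$$\frac1{nN}\sum_{k=1}^n|\mathbf s_k^*M_k\mathbf s_k-\operatorname{tr}M_k|\to0\qquad\text{a.s.}\tag{2.2}$$

PROOF. Fix $\varepsilon>0$. Truncating at a large constant, centering and rescaling gives a bounded function $g$ such that $u_{ik}=g(s_{ik})$ is standardized and $\mathsf E|s_{ik}-u_{ik}|^2\le\varepsilon^2$. Let $Z_N$ be the average in (2.2) with $\mathbf u_k=(u_{1k},\dots,u_{Nk})^T$ in place of $\mathbf s_k$. Lemma 2.3, applied conditionally on $M_k$, and Minkowski's inequality give $\|Z_N\|_4=O(N^{-1/2})$. Hence $\mathsf E\sum_NZ_N^4<\infty$, so $Z_N\to0$ a.s.

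The error made in the replacement is

$$|\mathbf s_k^*M_k\mathbf s_k-\mathbf u_k^*M_k\mathbf u_k|\le\|\mathbf s_k-\mathbf u_k\|(\|\mathbf s_k\|+\|\mathbf u_k\|)\le\sum_{i=1}^Nw_{ik},$$

where the variables $w_{ik}=\varepsilon^{-1}|s_{ik}-u_{ik}|^2+\frac\varepsilon2(|s_{ik}|^2+|u_{ik}|^2)$ are i.i.d. and nonnegative, with mean at most $2\varepsilon$. Fix an integer $h>c$, so that $K\le hN$ for large $N$. Apply the strong law along the first column if $n=1$, and along the increasing rectangles $\{i\le N,\ k\le hN\}$ if $n=K$. In both cases the upper limit of the average in (2.2) is a.s. at most $2\varepsilon h/c$. Let $\varepsilon\to0$ along a sequence. □

## 3. Proof of Theorem 1.1.

Let

$$G=\Bigl(\sigma^2I+\frac1N\sum_{j=1}^K\boldsymbol\beta_j\boldsymbol\beta_j^*\Bigr)^{-1},$$

and let $G_k$ be the same inverse with the term $j=k$ left out. All of these have norm at most $\sigma^{-2}$. Define the $L\times L$ matrices

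$$A_N=\tau(G,I_N),\qquad Q_k=\tau(G_k,\mathbf s_k\mathbf s_k^*)=\bigl(N^{-1}\mathbf s_k^*(G_k)_{\ell,\ell'}\mathbf s_k\bigr)_{\ell,\ell'}.$$

By Lemma 2.1, $0\preceq A_N\preceq\sigma^{-2}I_L$ and $Q_k\succeq0$. Moreover $N^{-1}\boldsymbol\beta_k^*G_k\boldsymbol\beta_k=\boldsymbol\alpha_k^*Q_k\boldsymbol\alpha_k$. In particular $\mathrm{SIR}_1=\boldsymbol\alpha_1^*Q_1\boldsymbol\alpha_1$, so our task is to find the limit of $Q_1$.

Let $m$ run through a nonrandom sequence of positive numbers tending to infinity, chosen so that $\mathsf P(\|\boldsymbol\alpha\|=m)=0$. Given $m$, let $\mathcal W=\{k\le K:\|\boldsymbol\alpha_k\|\le m\}$. Let $\Pi$ be the orthogonal projection of $\mathbb C^N$ onto $\{\mathbf s_k:k\le K,\ k\notin\mathcal W\}^\perp$, and put

$$p_N=N^{-1}\operatorname{tr}\Pi,\qquad\tilde A_N=\tau(G,\Pi),\qquad\tilde Q_k=\bigl(N^{-1}\mathbf s_k^*(G_k)_{\ell,\ell'}\Pi\mathbf s_k\bigr)_{\ell,\ell'}.$$

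Both $G_k$ and $\mathbf 1_{(k\in\mathcal W)}\Pi$ are functions of the gains and of the $\mathbf s_j$ with $j\ne k$, so they are jointly independent of $\mathbf s_k$. Lemma 2.4 therefore applies to $M_k=\sigma^2(G_k)_{\ell,\ell'}$ and to $M_k=\sigma^2(G_k)_{\ell,\ell'}\mathbf 1_{(k\in\mathcal W)}\Pi$. Also, by Lemmas 2.1 and 2.2, the matrices $\tau(G_k-G,I_N)$ and $\tau(G_k-G,\Pi)$ have norm at most $1/(N\sigma^2)$. Consequently, almost surely,

$$\|Q_1-A_N\|\to0,\qquad\frac1N\sum_{k=1}^K\|Q_k-A_N\|\to0,\qquad\frac1N\sum_{k\in\mathcal W}\|\tilde Q_k-\tilde A_N\|\to0.\tag{3.1}$$

Fix a realization for which (3.1) holds for every $m$ in our sequence and the empirical distribution of the $\boldsymbol\alpha_k$ tends to $H$. The rest of the argument is deterministic.

By the definition of $G$ and Lemma 2.2,

$$I=\sigma^2G+\frac1N\sum_{k=1}^K\boldsymbol\beta_k\boldsymbol\beta_k^*G=\sigma^2G+\frac1N\sum_{k=1}^K\frac{\boldsymbol\beta_k\boldsymbol\beta_k^*G_k}{1+\boldsymbol\alpha_k^*Q_k\boldsymbol\alpha_k}.$$

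Apply $\tau(\cdot,\Pi)$ to both sides. The $\ell,\ell'$ block of $\boldsymbol\beta_k\boldsymbol\beta_k^*G_k$ is $\sum_{j=1}^L\alpha_k(\ell)\bar\alpha_k(j)\mathbf s_k\mathbf s_k^*(G_k)_{j,\ell'}$, so $\tau(\boldsymbol\beta_k\boldsymbol\beta_k^*G_k,\Pi)=\boldsymbol\alpha_k\boldsymbol\alpha_k^*\tilde Q_k$. This vanishes for $k\notin\mathcal W$, because then $\Pi\mathbf s_k=0$. We obtain the exact identity

$$p_NI_L=\sigma^2\tilde A_N+\frac1N\sum_{k\in\mathcal W}\frac{\boldsymbol\alpha_k\boldsymbol\alpha_k^*}{1+\boldsymbol\alpha_k^*Q_k\boldsymbol\alpha_k}\,\tilde Q_k.\tag{3.2}$$

The cost of the projection is controlled by Lemma 2.1:

$$0\preceq A_N-\tilde A_N=\tau(G,I_N-\Pi)\preceq\sigma^{-2}(1-p_N)I_L.\tag{3.3}$$

Let $B\succeq0$ be any limit point of the bounded sequence $A_N$. For fixed $m$, choose a subsequence along which $A_N\to B$ and the bounded sequences $\tilde A_N$ and $p_N$ also converge, say to $\tilde B$ and $p$. Since $0\le1-p_N\le(K-\#\mathcal W)/N$, we have

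$$1-\varepsilon_m\le p\le1,\qquad\varepsilon_m\equiv c\,\mathsf P(\|\boldsymbol\alpha\|>m).$$

In (3.2), replace first $\tilde Q_k$ by $\tilde B$ and then $Q_k$ by $B$. All denominators are at least one, so the total change has norm at most

$$\frac{m^2}N\sum_{k\in\mathcal W}\|\tilde Q_k-\tilde B\|+\frac{m^4\|\tilde B\|}N\sum_{k\in\mathcal W}\|Q_k-B\|,$$

which tends to zero along the subsequence by (3.1). The function $\mathbf z\mapsto\mathbf 1_{(\|\mathbf z\|\le m)}\mathbf z\mathbf z^*/(1+\mathbf z^*B\mathbf z)$ is bounded and continuous $H$-almost everywhere. We may therefore pass to the limit in (3.2) and solve for $\tilde B$:

$$\tilde B=pF_m,\qquad F_m\equiv\left(c\,\mathsf E\frac{\mathbf 1_{(\|\boldsymbol\alpha\|\le m)}\boldsymbol\alpha\boldsymbol\alpha^*}{1+\boldsymbol\alpha^*B\boldsymbol\alpha}+\sigma^2I_L\right)^{-1}.\tag{3.4}$$

Combining (3.4) with the limit of (3.3), we find that for every $m$,

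$$(1-\varepsilon_m)F_m\preceq B\preceq F_m+\sigma^{-2}\varepsilon_mI_L.\tag{3.5}$$

Each $F_m$ is positive definite, and $\varepsilon_m\to0$. The left inequality, for any one $m$ with $\varepsilon_m<1$, shows that $B$ is positive definite. The integrand in (3.4) is then bounded in norm by $1/\lambda_{\min}(B)$, uniformly in $m$. Thus $F_m\to f(B)$ by bounded convergence, and letting $m\to\infty$ in (3.5) gives $B=f(B)$.

So every limit point of $A_N$ is a positive definite solution of (1.1), and in particular a solution exists. By Section 4 there is only one, $A$, and it is nonrandom because (1.1) is. Hence $A_N\to A$, and $Q_1\to A$ by (3.1). This proves (1.2), with $\delta_N=\|Q_1-A\|$. □

## 4. Proof of uniqueness.

Let $A$ be a positive definite solution of (1.1). Then $A\preceq\sigma^{-2}I_L$, so $\rho=1-\sigma^2\lambda_{\min}(A)$ lies in $[0,1)$. For positive definite $X$, the integrand defining $f(X)$ is bounded, and $f(X)$ is positive definite. Put

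$$r(X)=\|A^{1/2}X^{-1}A^{1/2}-I_L\|=\|X^{-1/2}AX^{-1/2}-I_L\|.$$

The two norms agree because the two Hermitian matrices have the same eigenvalues. The second expression gives $|\mathbf z^*A\mathbf z-\mathbf z^*X\mathbf z|\le r(X)\,\mathbf z^*X\mathbf z$ for all $\mathbf z\in\mathbb C^L$, and so

$$\left|\frac1{1+\mathbf z^*X\mathbf z}-\frac1{1+\mathbf z^*A\mathbf z}\right|\le\frac{r(X)}{1+\mathbf z^*A\mathbf z}.$$

Multiply by $c\,\mathbf z\mathbf z^*$ and integrate with respect to $H$. Since $A=f(A)$, the result is

$$\pm\bigl(f(X)^{-1}-A^{-1}\bigr)\preceq r(X)\,(A^{-1}-\sigma^2I_L).$$

Multiplying on the left and right by $A^{1/2}$, and using $I_L-\sigma^2A\preceq\rho I_L$, we get

$$r(f(X))\le\rho\,r(X).\tag{4.1}$$

If $X$ also solves (1.1), then (4.1) forces $r(X)=0$, that is, $X=A$. □

## 5. Convergence of iterations.

Bai and Silverstein show by a separate argument that the iteration $X_{n+1}=f(X_n)$ converges to $A$ when the eigenvalues of $X_0$ lie in a specified interval. Inequality (4.1) gives this for every positive definite $X_0$. Indeed, $r(X_n)\le\rho^nr(X_0)$, so $X_n^{-1}\to A^{-1}$, and hence $X_n\to A$, at a geometric rate.
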